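\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
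\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Smooth Schubert degenerations]{Smooth Schubert degenerations and Fano rigidity of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enugandla, Fang, Fourier and Steinert degenerate flag varieties of classical type to Schubert varieties. We ask when a flag variety can degenerate and stay a smooth Fano variety. We show that about half of all flag varieties of type $\mathtt D_n$ degenerate to smooth, non-homogeneous Fano Schubert varieties of type $\mathtt B_n$. This decides the case left open in Li's rigidity theorem, and it contradicts that theorem for $n\geq5$. Conversely, consider the flag varieties whose elementary fibrations have fibres of dimension at most two, for a simple group which is simply laced or of rank at least five. We prove that all of them are rigid, apart from our examples.
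\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simply connected complex simple algebraic group. A set $I$ of nodes of its Dynkin diagram determines a partial flag variety $X_I=G/P_I$ of Picard number $\#I$. The nodes in $I$ are called \emph{marked}.

Feigin \cite{Fei12} used the PBW filtration to degenerate these varieties, and in types $\mathtt A$ and $\mathtt C$ the limits are Schubert varieties \cite{CIL15}. In \c``````latex
\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
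\newcommand{\cP}{\mathcal{P}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Smooth Schubert degenerations]{Smooth Schubert degenerations and Fano rigidity of flag varieties}

\begin{document}

\begin{abstract}
Enugandla, Fang, Fourier and Steinert degenerate flag varieties of classical type to Schubert varieties. We ask when a flag variety can degenerate and stay a smooth Fano variety. We show that about half of all flag varieties of type $\mathtt D_n$ degenerate to smooth, non-homogeneous Fano Schubert varieties of type $\mathtt B_n$. This decides the case left open in Li's rigidity theorem, and it contradicts that theorem for $n\geq5$. Conversely, consider the flag varieties whose elementary fibrations have fibres of dimension at most two, for a simple group which is simply laced or of rank at least five. We prove that all of them are rigid, apart from our examples.
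\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simply connected complex simple algebraic group. A set $I$ of nodes of its Dynkin diagram determines a partial flag variety $X_I=G/P_I$ of Picard number $\#I$. The nodes in $I$ are called \emph{marked}.

Feigin \cite{Fei12} used the PBW filtration to degenerate these varieties, and in types $\mathtt A$ and $\mathtt C$ the limits are Schubert varieties \cite{CIL15}. In \cite{EFFS} this is extended to the Dynkin abelianisations of all classical types, with the aim of finding out how far a flag variety can be degenerated within the class of Schubert varieties. The limits obtained there are in general singular.

Whether a flag variety can degenerate without acquiring singularities is an older question. One says that $X_I$ is \emph{rigid} (under Fano deformation) if it is the only Fano manifold occurring as a limit of $X_I$. In Picard number one, every flag variety except $\mathtt B_3/P_2$ is rigid \cite{HM05,PP10}. Complete flag varieties are rigid by a theorem of Weber and Wi\'sniewski \cite{WW18}. The point-line flag varieties $\PP(T_{\PP^{2m+1}})$, $m\geq1$, are not rigid \cite{HM05}. Li \cite{Li} treated the simply laced case with one unmarked node. His main theorem asserts rigidity with two exceptions: $\PP(T_{\PP^3})$, and a variety $F(1,2;Q^6)$ of type $\mathtt D_4$, whose rigidity is left undecided. The general classification is recorded as an open problem in \cite{FL20}.

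Our first result shows that non-rigid flag varieties are far more common than these results suggest, and that the limits are again Schubert varieties.

\begin{thm*}[Theorem \ref{Thm:Existence}]
Let $G$ be of type $\mathtt D_n$, $n\geq3$. If $\#I\geq2$ and $I$ contains exactly one of the two spin nodes, then $X_I$ degenerates to a smooth Fano Schubert variety of type $\mathtt B_n$ which is not homogeneous.
\end{thm*}

This applies to $2^{n-1}-2$ of the $2^n-1$ non-empty sets $I$. For $I=\{1,\ldots,n-2,n\}$ and $n=4$, it shows that $F(1,2;Q^6)$ is not rigid. For the same $I$ and $n\geq5$ it gives counterexamples to the main theorem of \cite{Li}, as stated in the arXiv version.

The main result of the paper is a converse. We call $X_I$ \emph{fine} if, for every $i\in I$, the fibres of $X_I\to X_{I\setminus\{i\}}$ have dimension at most two.

\begin{thm*}[Theorem \ref{Thm:Main}]
Let $G$ be simply laced or of rank at least five. A fine flag variety of $G$ is rigid unless it is one of the varieties of the previous theorem.
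\end{thm*}

The fine flag varieties include all those considered in \cite{WW18,Li} for these groups, and their number grows exponentially with the rank. In particular we obtain a corrected form of Li's theorem, by a proof which does not use \cite{Li}.

Let us comment on the proof. Each elementary fibration of $X_I$ specialises to a contraction of the limit, and the difficulty is that some of its fibres may be too large. In \cite{WW18} this is excluded by the cohomology ring alone, an argument which breaks down once there are unmarked nodes. We bound the codimension of the locus of large fibres from both sides. The lower bound comes from the hard Lefschetz theorem, in the spirit of \cite{dCM02}. The upper bound comes from families of limit fibres, which we handle as in \cite{HN13}, together with a parity obstruction from topology. The two bounds meet. As a result, a large fibre produces a cohomology class on $X_{I\setminus\{i\}}$ which is primitive for all polarisations at once. Such a class exists only at the fork of a diagram of type $\mathtt D$.

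The construction behind the first theorem lets the quadratic form drop rank by one. Similar families of quadratic forms appear in the theory of local models \cite{HPR20}. A related use of exceptional automorphism groups, for embedded deformations of smooth Schubert varieties, is made in \cite{DL26}.

We do not obtain the classification for all flag varieties. Our upper bound needs fibres of dimension at most two, and the remaining cases are the subject of Conjecture \ref{Conj:All}.

The paper is organised as follows. Section \ref{Sec:Setup} fixes notation and collects the results we quote. In Section \ref{Sec:Main} we construct the degenerations and state the main theorem, which Section \ref{Sec:Reduction} reduces to the absence of large fibres. These fibres are described in Section \ref{Sec:Jump} and excluded in Section \ref{Sec:Primitive}.

\section{Fano degenerations of flag varieties}\label{Sec:Setup}

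We work over $\CC$ and write $[n]=\{1,\ldots,n\}$. Cohomology has rational coefficients unless stated otherwise. For a vector bundle $\cE$, the bundle $\PP(\cE)$ parametrises quotients of rank one.

\subsection{Flag varieties}

We number the nodes as in Bourbaki, with simple roots $\alpha_i$ and fundamental weights $\varpi_i$, and write $i\sim j$ for adjacent nodes. A \emph{leaf} is a node with exactly one neighbour. Let $N$ be the set of unmarked nodes.

The ring $H^*(G/B)$ is the symmetric algebra of the rational weight space modulo the invariants of positive degree of the Weyl group $W$. The ring $H^*(X_I)$ is the subring fixed by the reflections $s_j$, $j\in N$. For $i\in I$, let $L_i$ be the line bundle with class $\varpi_i$. These classes span the nef cone.

For $K\subseteq I$, the fibre of $X_I\to X_{I\setminus K}$ is the flag variety of the subdiagram $N\cup K$ with marked set $K$. It follows that $X_I$ is fine if and only if any two unmarked nodes have distance at least three and no unmarked node lies on a multiple edge. In this case a marked node has at most one unmarked neighbour. Its elementary fibration has fibre $\PP^2$ if it has one, and $\PP^1$ otherwise. We speak of \emph{$\PP^2$-nodes} and \emph{$\PP^1$-nodes}.

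\subsection{Degenerations and their contractions}

\begin{definition}
A \emph{Fano degeneration} of $X=X_I$ is a smooth projective morphism $\cX\to C$ to a smooth connected pointed curve $(C,0)$, such that $X_0$ is Fano and $X_t\cong X$ for $t\neq0$. We call $X$ \emph{rigid} if $X_0\cong X$ for every Fano degeneration.
\end{definition}

After replacing $C$ by an \'etale neighbourhood of $0$, the bundles $L_i$ extend to $\cX$. We identify $X_0$ with a nearby fibre $X$ as a differentiable manifold. This identifies their cohomology rings and topological vector bundles, compatibly with restriction from $\cX$.

The nef cone is constant in a smooth family of Fano manifolds \cite{Wis09}. Thus each $L_k$ is nef on $X_0$, and each $i\in I$ gives an elementary Mori contraction of fibre type over $C$,
$$\pi_i:\cX\to\cY_i,$$
whose fibres over $t\neq0$ are those of $X\to X_{I\setminus\{i\}}$. The bundle $L_i$ is $\pi_i$-ample, the bundles $L_k$ with $k\neq i$ descend to $\cY_i$, and $\cY_i$ is normal and $\QQ$-factorial \cite[Chapter 3]{KM98}. We say that $\pi_i$ \emph{jumps} if one of its fibres has larger dimension than the general one.

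\subsection{Three known results}

The first result generalises a lemma of Fujita; see also \cite{HN13}.

\begin{theorem}[{\cite[Proposition 4.10]{AD14}}]\label{Thm:Bundle}
Let $\varphi$ be an equidimensional surjective projective morphism between normal varieties, and let $L$ be a $\varphi$-ample line bundle. If the general polarised fibre is $(\PP^f,\cO(1))$, then $\varphi$ is the projective bundle $\PP(\varphi_*L)$.
\end{theorem}

Two varieties with nef and big line bundles are \emph{birationally equivalent} if the bundles become isomorphic on a common resolution.

\begin{theorem}[{\cite[Proposition 1.3]{Hor10}}]\label{Thm:Adjunction}
Let $L$ be a nef and big line bundle on a projective manifold $M$ of dimension $m\geq2$. If $K_M+(m-1)L$ is not pseudoeffective, then $(M,L)$ is birationally equivalent to one of the following: $(\PP^m,\cO(1))$; a quadric in $\PP^{m+1}$ with $\cO(1)$; a generalised cone over $(\PP^2,\cO(2))$; or a $(\PP^{m-1},\cO(1))$-bundle over a smooth curve.
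\end{theorem}

\begin{theorem}[{\cite[Theorem A.1]{OSW16}}]\label{Thm:OSW}
Let $M$ be a projective manifold of Picard number $r$. Suppose that $M$ has $r$ elementary contractions which are smooth $\PP^1$-fibrations with linearly independent fibre classes. Then $M$ is the complete flag variety of a semisimple group.
\end{theorem}

\section{Smooth Schubert degenerations: main results}\label{Sec:Main}

\subsection{A family in type $\mathtt D_n$}

Let $n\geq3$, let $\emptyset\neq I'\subseteq[n-2]$, and put $I=I'\cup\{n\}$. Let $(V',q')$ be a non-degenerate quadratic space of dimension $2n-1$. On $V=V'\oplus\CC v_0$ consider the forms
$$q_t(v+yv_0)=q'(v)+t^2y^2 .$$
Let $\mathbb S$ be one of the two families of maximal isotropic subspaces of $q_1$, with tautological bundle $\cS$. Then $X_I$ is the bundle of flags of type $I'$ in $\cS$.

Since $V'$ has no isotropic subspace of dimension $n$, the coordinate $y$ defines a surjection $\cS\to\cO$. Denote its kernel by $\cS'$. It identifies $\mathbb S$ with $\OG(n-1,V')$. On $\mathbb S\times\mathbb A^1$ we define a vector bundle of rank $n$ by
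$$\cS_t=\{(u,z)\in\cS\oplus\cO\mid y(u)=tz\}.$$
The map $(u,z)\mapsto\mathrm{pr}_{V'}(u)+zv_0$ embeds $\cS_t$ in $V\otimes\cO$ as a $q_t$-isotropic subbundle. We have $\cS_t\cong\cS$ for $t\neq0$, while $\cS_0=\cS'\oplus\CC v_0$. Let $\cX\to\mathbb A^1$ be the bundle of flags of type $I'$ in $\cS_t$.

\begin{theorem}\label{Thm:Existence}
The family $\cX$ is a Fano degeneration of $X_I$. Its fibre $X_0$ is a Schubert variety in $\mathtt B_n/P_I$ and is not homogeneous.
\end{theorem}

\begin{proof}
The family is smooth and projective, and $X_t\cong X_I$ for $t\neq0$. Every fibre is embedded in $\mathbb S\times\prod_{k\in I'}\Gr(k,V)$. Because $I'\subseteq[n-2]$, the ample generators of the factors restrict to $L_n$ and the $L_k$. The anticanonical class of $X_I$ is a combination of these classes with positive coefficients. The same numerical identity holds on $X_0$, so $X_0$ is Fano.

Fix $k\in I'$ and consider $X_0\to\Gr(k,V)$. Its image consists of the $q_0$-isotropic subspaces $U$. The fibre over $U$ is a flag bundle, with fibre independent of $U$, over the variety of maximal isotropic subspaces of $V'$ containing $\mathrm{pr}_{V'}(U)$. This variety has dimension $\binom{n-k}2$ if $v_0\notin U$, and $\binom{n-k+1}2$ if $v_0\in U$. A morphism from a flag variety is equidimensional over its image. Hence $X_0$ is not homogeneous.

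Finally, let $\wt V$ be the orthogonal sum of $V'$ and a hyperbolic plane containing $v_0$ as an isotropic vector. The maximal isotropic subspaces of $\wt V$ containing $v_0$ are the fibres of $\cS_0$. Thus $X_0$ is the variety of isotropic flags $(U_k)_{k\in I}$ in $\wt V$ with $v_0\in U_n$. It is closed, irreducible and stable under the parabolic subgroup fixing $\CC v_0$. So it is a Schubert variety.
\end{proof}

Unlike the degenerations of \cite{EFFS}, this one is not constructed from a maximal torus of $G$. It is equivariant for $\mathrm{Spin}(V')$, and it has the following counterpart for modules.

\begin{corollary}
Let $\lambda=\sum_{k\in I}\lambda_k\varpi_k$ be dominant, and let $\wt\lambda$ be the weight of type $\mathtt B_n$ with the same coefficients. The simple $\mathfrak{so}_{2n}$-module $V(\lambda)$ is isomorphic, as an $\mathfrak{so}_{2n-1}$-module, to the Demazure module of highest weight $\wt\lambda$ attached to $X_0$.
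\end{corollary}

\begin{proof}
The two modules are dual to the spaces of sections of $\bigotimes L_k^{\lambda_k}$ on $X_1$ and on $X_0$. By Kodaira vanishing these spaces form a $\mathrm{Spin}(V')$-equivariant vector bundle on $\mathbb A^1$.
\end{proof}

\begin{remark}\label{Rem:B3}
For $n=4$ and $I'=\{1\}$ we have $\mathbb S=Q^6$. Restricting the family to a smooth hyperplane section $Q^5$ gives, by triality, a Fano degeneration of $\mathtt B_3/P_{\{1,3\}}$. The map from its special fibre to $\PP^7$ has general fibre $\PP^2$ and one fibre $Q^5$. So $\mathtt B_3/P_{\{1,3\}}$ is not rigid either.
\end{remark}

\subsection{Main results}

We regard $\mathtt A_3$ as $\mathtt D_3$. In $\mathtt D_3$ and $\mathtt D_4$, any two leaves may serve as the spin nodes.

\begin{theorem}\label{Thm:Main}
Let $G$ be simply laced or of rank at least five, and let $X_I$ be fine. Then $X_I$ fails to be rigid if and only if $G$ is of type $\mathtt D_n$, $n\geq3$, and exactly one of the two spin nodes is marked.
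\end{theorem}

If $X_I$ is fine and exactly one spin node is marked, then the node $n-2$ is marked as well. So one implication is Theorem \ref{Thm:Existence}. The other occupies the rest of the paper.

\begin{corollary}
Let $G$ be simply laced, and suppose that exactly one node is unmarked. Then $X_I$ is rigid, except when $G$ is of type $\mathtt D_n$, $n\geq3$, and the unmarked node is a spin node.
\end{corollary}

We expect that in large rank no further examples exist, whether or not $X_I$ is fine.

\begin{conjecture}\label{Conj:All}
If $G$ has rank at least five, then the only non-rigid flag varieties of $G$ are $\PP(T_{\PP^{2m+1}})$ and those of Theorem \ref{Thm:Existence}.
\end{conjecture}

\section{Reduction to the absence of jumps}\label{Sec:Reduction}

In this section $G$ and $X=X_I$ are as in Theorem \ref{Thm:Main}, and $\cX$ is a Fano degeneration of $X$. The theorem follows from the next two propositions.

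\begin{proposition}\label{Prop:NoJump}
No $\PP^2$-node has a jumping contraction. If the contraction of a $\PP^1$-node $i$ jumps, then $G$ is of type $\mathtt D_n$, the node $i$ is a spin node, and the other spin node is unmarked.
\end{proposition}

\begin{proposition}\label{Prop:Rigid}
If no $\pi_i$ jumps, then $X_0\cong X$.
\end{proposition}

Proposition \ref{Prop:NoJump} is proved in Section \ref{Sec:Primitive}. Here we prove Proposition \ref{Prop:Rigid}.

\subsection{Relative cotangent bundles}

Let $k$ be a $\PP^2$-node with unmarked neighbour $j$, and suppose that $\pi_k$ does not jump. By Theorem \ref{Thm:Bundle} we have $\cX=\PP(\cE_k)$ with $\cE_k=\pi_{k*}L_k$, and $\cE_k$ is nef on the fibres over $C$. The relative cotangent bundle $\Omega_k$ has Chern roots $-\alpha_k$ and $-\alpha_k-\alpha_j$. Hence
\begin{equation}\label{Eq:Chern}
c_1(\Omega_k)=-2\alpha_k-\alpha_j,\qquad c_1(\Omega_k)^2-4c_2(\Omega_k)=\alpha_j^2 .
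\end{equation}
The bundle $\Omega_k\otimes L_k^2$ is a quotient of $\pi_k^*\Lambda^2\cE_k$. Therefore
\begin{equation}\label{Eq:Nef}
\Omega_k\text{ is nef on every fibre of }\pi_l,\quad l\neq k .
\end{equation}

\subsection{Proof of Proposition \ref{Prop:Rigid}}

All $\pi_l$ are now projective bundles. Let $\cK_l$ be the variety of lines in the fibres of $\pi_l$, which we call \emph{$l$-lines}, and let $\cV_l\to\cK_l$ be the universal line. Thus $\cV_l=\cX$ for a $\PP^1$-node, and $\cV_l=\PP(\Omega_l)$ for a $\PP^2$-node. Both varieties are smooth over $C$, with connected fibres. A weight $\mu$ has degree $\langle\mu,\alpha_l^\vee\rangle$ on an $l$-line.

For each $j\in N$ choose a neighbour $k=k(j)$ which does not lie on a multiple edge. This is possible by the assumption on $G$. Put $\cP_j=\cV_k$. It is a $\PP^1$-bundle over $\cX$, and its fibre over $t\neq0$ is $X_{I\cup\{j\}}$.

\begin{lemma}\label{Lem:Uniform}
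Let $j\in N$ and $l\in I$.
\begin{enumerate}
\item If $l\sim j$, then $\cV_l\cong\cP_j$ over $\cX$.
\item If $l\not\sim j$, then $\cP_j$ is trivial over every $l$-line.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $l\neq k$. By \eqref{Eq:Chern} and \eqref{Eq:Nef}, the bundle $\Omega_k$ restricts to $\cO(1)\oplus\cO$ on every $l$-line. The trivial quotients define a morphism $\cV_l\to\cP_j$ over $\cX$. For $t\neq0$ it is a $G$-equivariant self-map of $X_{I\cup\{j\}}$, hence the identity. So it has degree one on each fibre over $\cX$, and it is an isomorphism.

(2) If $l\not\sim k$, then $\Omega_k$ is nef of degree zero on $l$-lines, hence trivial on them. If $l\sim k$, the restriction is $\cO(1)^2$ or $\cO(2)\oplus\cO$. For $t\neq0$ it is $\cO(1)^2$, since both Chern roots have degree one.

The second type occurs exactly where $H^1(\ell,\Omega_k|_\ell(-2))\neq0$. The Euler characteristic of $\Omega_k|_\ell(-2)$ is zero, so this locus in $\cK_l$ is defined locally by a determinant. It is therefore empty or equal to the whole special fibre.

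In the latter case the pull-back of $\Omega_k$ to the special fibre of $\cV_l$ is an extension of two line bundles. By \eqref{Eq:Chern} we get $\alpha_j^2=\delta^2$ for a class $\delta$ of cohomological degree two. The node $j$ is unmarked for the general fibre of $\cV_l$, so $\delta$ is orthogonal to $\alpha_j$. Then $\alpha_j^2-\delta^2$ is a non-zero quadratic form of rank at most two which vanishes in $H^4(G/B)$. But the only quadratic relation is the invariant form, which has rank at least three. This is a contradiction.
\end{proof}

Let $\wt\cX$ be the fibre product over $\cX$ of all the $\cP_j$. It is smooth and projective over $C$, with general fibre $G/B$. For $j\in N$, forgetting the factor $\cP_j$ is a smooth $\PP^1$-fibration.

For $l\in I$, Lemma \ref{Lem:Uniform}(1) exhibits $\wt\cX$ as the fibre product over $\cV_l$ of the $\cP_j$ with $j\not\sim l$. By part (2) these bundles descend to $\cK_l$. This gives another smooth $\PP^1$-fibration of $\wt\cX$.

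On the general fibre these are the elementary fibrations of $G/B$, so their fibre classes are linearly independent. By Theorem \ref{Thm:OSW}, the fibre $\wt X_0$ is a complete flag variety. Its contraction $X_0$ is then a flag variety as well. Bott's theorem gives $H^1(X_0,T_{X_0})=0$, so $X_0$ is isomorphic to the nearby fibres. \qed

\section{Jumping fibres}\label{Sec:Jump}

In this section $X=X_I$ is an arbitrary flag variety. We fix a Fano degeneration $\cX$ and a node $i\in I$ whose elementary fibration has fibre $\PP^f$ with $f\in\{1,2\}$, embedded by $L_i$ with degree one. We write
$$\pi=\pi_i,\qquad \cY=\cY_i,\qquad L=L_i,\qquad Y=X_{I\setminus\{i\}},\qquad e=\dim Y .$$
We also write $\pi$ for the fibration $X\to Y$.

\begin{definition}
For $2d\leq e$, a class $\gamma\in H^{2d}(Y)$ is \emph{totally primitive} if $\gamma\,\xi^{e-2d+1}=0$ for all $\xi\in H^2(Y)$. These classes form a space $\TP^d(Y)$. For $2d>e$ we put $\TP^d(Y)=0$.
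\end{definition}

By polarisation, such a class is killed by every product of $e-2d+1$ divisor classes. We always have $\TP^1(Y)=0$. Indeed, a class $\gamma\in\TP^1(Y)$ is orthogonal to $H^2(Y)$ under the form $(a,b)\mapsto\int ab\,\xi^{e-2}$, and this form is non-degenerate for ample $\xi$.

\begin{proposition}\label{Prop:Jump}
Suppose that $\pi$ jumps.
\begin{enumerate}
\item If $f=1$, there are an integer $d\geq2$ with $\TP^d(Y)\neq0$ and a morphism $\phi$ from $\PP^{d+1}$ to a fibre of $\pi$ in $X_0$ with $\phi^*L=\cO(1)$.
\item If $f=2$, then $\TP^3(Y)\neq0$.
\end{enumerate}
\end{proposition}

Both cases occur: the first in Theorem \ref{Thm:Existence}, and the second in Remark \ref{Rem:B3}.

\subsection{Families of limit fibres}

Over the open set $\cY^\circ$ where the fibres have dimension $f$, the map $\pi$ is a projective bundle by Theorem \ref{Thm:Bundle}. Let $\cH$ be the normalisation of the closure of $\cY^\circ$ in the relative Chow variety of $\cX/C$, and let $\cU$ be the normalised universal family. By the same theorem, $\cU\to\cH$ is a $\PP^f$-bundle on whose fibres $L$ has degree one. We call the images of these fibres in $\cX$ \emph{limit fibres}. Each limit fibre comes from finitely many points of $\cH$, and $\cU\to\cX$ is surjective.

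There is an induced projective birational morphism $\cH\to\cY$. Its exceptional locus is the preimage of $\cY\setminus\cY^\circ$. Since $\cY$ is $\QQ$-factorial, this locus has pure codimension one \cite[Corollary 2.63]{KM98}.

Let $E$ be one of its components, so $\dim E=e$. Let $Z\subseteq X_0$ be the image of $\cU|_E$, and put $S=\pi(Z)$. Define $c$ and $d$ by
$$\dim Z=e+f-c,\qquad\dim Z-\dim S=f+d .$$
Then $\dim S=e-c-d$, and the general fibre of $\cU|_E\to Z$ has dimension $c$.

Let $B$ be a component of a general fibre of $E\to S$, and let $F$ be the normalisation of the variety swept out by the corresponding limit fibres. We have
\begin{equation}\label{Eq:Dim}
\dim B=c+d,\qquad m:=\dim F=f+d .
\end{equation}
Here $d\geq1$, because $E$ is exceptional. The bundle $L$ is ample on $F$, and the general limit fibre of $B$ lifts to $F$.

\subsection{The lower bound}

\begin{lemma}\label{Lem:Lefschetz}
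We have $c\geq d$. If $c=d$, then $\TP^d(Y)\neq0$.
\end{lemma}

\begin{proof}
The class $[Z]\in H^{2c}(X_0)=H^{2c}(X)$ is non-zero. By the Leray--Hirsch theorem,
$$[Z]=\sum_{k=0}^f\varpi_i^k\,\pi^*\gamma_k,\qquad\gamma_k\in H^{2(c-k)}(Y),$$
with uniquely determined $\gamma_k$. Every $\xi\in H^2(Y)$ is a combination of classes which descend to $\cY$. So $\xi^{\dim S+1}$ kills $[Z]$, and therefore $\xi^{e-c-d+1}\gamma_k=0$ for all $k$.

If $c-2k<d$, then $e-2(c-k)\geq e-c-d+1$, and the hard Lefschetz theorem gives $\gamma_k=0$. Some $\gamma_k$ is non-zero, so $c\geq d$. If $c=d$, only $\gamma_0$ survives, and it is totally primitive.
\end{proof}

\subsection{Varieties with many lines}

In this subsection, a \emph{line} is a rational curve of $L$-degree one.

\begin{lemma}\label{Lem:Lines}
Let $L$ be an ample line bundle on a normal projective variety $F$ of dimension $m\geq2$. Suppose that $F$ is covered by an irreducible family of lines of dimension $r\geq2m-3$. Then either $(F,L)=(\PP^m,\cO(1))$, or $r=2m-3$ and one of the following holds:
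\begin{enumerate}
\item $(F,L)$ is a quadric;
\item there is a birational morphism to $(F,L)$ from a $(\PP^{m-1},\cO(1))$-bundle over a curve, and the general line of the family comes from a fibre.
\end{enumerate}
\end{lemma}

\begin{proof}
On any resolution $\wt F$, the general member $\ell$ of the family is free. Hence
$$-K_{\wt F}\cdot\ell\geq r-m+3\geq m .$$
So $K_{\wt F}+(m-1)L$ is not pseudoeffective, and $(F,L)$ is birationally equivalent to a pair $(F',L')$ from Theorem \ref{Thm:Adjunction}. Since $L$ is ample, we get a birational morphism $F'\to F$, which is an isomorphism if $L'$ is ample.

The variety $F'$ has canonical singularities, so $-K_{F'}\cdot\ell\geq r-m+3$ as well. For the cone over the Veronese surface we have $-K_{F'}\equiv(m-\frac12)L'$, which is impossible. For a quadric we have $-K_{F'}=mL'$, which gives $r=2m-3$. For a bundle over a curve of genus $g$, with fibre class $\Theta$, we have
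$$-K_{F'}\equiv mL'-(2g-2+L^m)\Theta .$$
If $2g-2+L^m>0$, then $\Theta\cdot\ell=0$ and $r=2m-3$, so we are in case (2). Otherwise $g=0$ and $L^m\leq2$, and then $F$ is a projective space or a quadric.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:Jump} for $f=1$}

By \eqref{Eq:Dim} and Lemma \ref{Lem:Lefschetz}, the variety $F$ is covered by a family of lines of dimension $c+d\geq2d=2m-2$. Lemma \ref{Lem:Lines} gives $F=\PP^{d+1}$. The lines in this space form a family of dimension $2d$, so $c=d$. Hence $\TP^d(Y)\neq0$, and in particular $d\geq2$. \qed

\subsection{Proof of Proposition \ref{Prop:Jump} for $f=2$}

We first choose a suitable component $E$.

\begin{lemma}\label{Lem:Choice}
One can choose $E$ so that the lines in the limit planes of $B$ form a family of dimension at least $c+d+1$.
\end{lemma}

\begin{proof}
Let $\cH^\vee\to\cH$ be the $\PP^2$-bundle of lines in the fibres of $\cU$. Let $\cK$ be the normalisation of its image in the relative Chow variety of curves, so $\dim\cK=e+3$. By Theorem \ref{Thm:Bundle}, the normalised universal curve $p:\cV\to\cK$ is a $\PP^1$-bundle. Let $q:\cV\to\cX$ be the evaluation map, and let $\Sigma\subseteq\cK$ be the locus of curves which are not free in $\cX$.

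The map $T_p\to q^*T_\cX$ is injective on each fibre of $p$, so its cokernel $\mathcal N$ is flat over $\cK$. On each fibre $\ell$ we have
$$\chi(\mathcal N(-1))=3-2=1,\qquad H^1(\mathcal N(-1))=H^1(q^*T_\cX(-1)).$$
So $\Sigma$ is locally the locus where a map $\cO^{a+1}\to\cO^a$ is not surjective. Every component of $\Sigma$ therefore has codimension at most two.

Next, $\Sigma$ is non-empty. Near a free curve of anticanonical degree three, the curves through a fixed point form a family of dimension at most one. But a general point of $Z$ lies on a family of limit planes of dimension $c\geq1$. These planes sweep out at least a threefold, so the lines through that point form a family of dimension at least two.

Lines over $\cY^\circ$ are free. Hence a component of $\Sigma$ lies in the image of $\cH^\vee|_E$ for some $E$, and this image has dimension at least $e+1$. Its general fibre over $S$ has dimension at least $e+1-\dim S=c+d+1$.
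\end{proof}

The next lemma is the parity obstruction.

\begin{lemma}\label{Lem:Parity}
There is no morphism $\phi$ from $\PP^3$ to a fibre of $\pi$ in $X_0$ such that $\phi^*L=\cO(1)$ and some plane is mapped onto a limit plane.
\end{lemma}

\begin{proof}
On $X$ consider the bundle $\cE=\pi^*\pi_*L$ of rank three, with its surjection onto $L$. Transport both to $X_0$ as topological bundles. We compute the integral Chern classes $c_k$ of $\phi^*\cE$, writing $h$ for the hyperplane class.

The class $c_1(\cE)$ is a combination of the $\varpi_k$ with $k\neq i$, so $c_1=0$. A limit plane is homologous to a fibre of $X\to Y$, on which $\cE$ is trivial, so $c_2=0$. The surjection gives
$$h^3-c_1h^2+c_2h-c_3=0,$$
so $c_3=h^3$. On the other hand, Wu's formula $\mathrm{Sq}^2c_2=c_3+c_1c_2$ shows that $c_3$ is even. This is a contradiction.
\end{proof}

Choose $E$ as in Lemma \ref{Lem:Choice}. Since $c\geq d$, the variety $F$ is covered by a family of lines of dimension at least $2d+1=2m-3$, where $m\geq3$. We go through the cases of Lemma \ref{Lem:Lines}. In each of them the general limit plane has degree one, so it is linear.

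If $F=\PP^m$, the plane lies in a $\PP^3$, contrary to Lemma \ref{Lem:Parity}.

Suppose that $F$ is dominated by a $\PP^{m-1}$-bundle as in case (2). Then the general limit plane comes from a fibre, because its general line does. For $m\geq4$ this again contradicts Lemma \ref{Lem:Parity}. For $m=3$ it gives $\dim B\leq1$, whereas $\dim B=c+d\geq2$.

So $F$ is an irreducible quadric, of rank $\rho$ say. All its maximal linear subspaces have dimension $m+1-\lceil\rho/2\rceil$, and this number equals two by Lemma \ref{Lem:Parity}. The possibilities are listed below.
$$\begin{array}{c|ccc}
m&3&4&5\\\hline
\rho&3,\ 4&5,\ 6&7\\
\text{dimension of the variety of planes}&1&3&6
\end{array}$$
Since $\dim B=c+d\geq2d=2m-4$, only $m=5$ is possible, and then $c=d=3$. Lemma \ref{Lem:Lefschetz} gives $\TP^3(Y)\neq0$. \qed

\section{Totally primitive classes}\label{Sec:Primitive}

In this section we prove Proposition \ref{Prop:NoJump}. Let $Y=X_J$ be a flag variety. For $K\subseteq J$, let $\Phi_K$ be the fibre of $p_K:Y\to X_{J\setminus K}$. We write $\Phi_k$ for $\Phi_{\{k\}}$.

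\subsection{Restriction to fibres}

\begin{lemma}\label{Lem:Restrict}
Let $d\in\{2,3\}$ and $\gamma\in\TP^d(Y)$.
\begin{enumerate}
\item The restriction $\gamma|_{\Phi_K}$ lies in $\TP^d(\Phi_K)$. If it is zero, then $\gamma$ lies in $p_K^*\TP^d(X_{J\setminus K})$.
\item If $\gamma\neq0$, then $\gamma|_{\Phi_k}\neq0$ for some $k\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assume $\gamma\neq0$. Put $Y'=X_{J\setminus K}$ and $\Phi=\Phi_K$, of dimensions $e'$ and $e''$. The graded ring of the Leray filtration of $H^*(Y)$ is $H^*(Y')\otimes H^*(\Phi)$. Let $\bar\gamma\in H^{2a}(Y')\otimes H^{2b}(\Phi)$ be the leading term of $\gamma$, so that $a+b=d$.

Fix ample classes $\xi$ on $Y'$ and $\eta$ on $\Phi$. Then $\xi^u\eta^v\bar\gamma=0$ whenever $u+v>e'+e''-2d$. Consider the Lefschetz decomposition
$$\bar\gamma=\sum_{r,s}\xi^r\eta^s\gamma_{rs},$$
with $\gamma_{rs}$ primitive in both factors. If the term with index $(r,s)$ is non-zero, it survives multiplication by $\xi^{e'-2a+r}\eta^{e''-2b+s}$. This forces $r=s=0$.

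As $\xi$ and $\eta$ are arbitrary, we get $\bar\gamma\in\TP^a(Y')\otimes\TP^b(\Phi)$. Since $\TP^1=0$ and $d\leq3$, either $a=0$ or $b=0$. In the first case $\bar\gamma=\gamma|_\Phi$. In the second case $\gamma|_\Phi=0$, and $\gamma$ is the pull-back of $\bar\gamma$.

(2) Otherwise $\gamma$ is fixed by every simple reflection, by (1). But $H^*(G/B)$ has no $W$-invariants of positive degree.
\end{proof}

\subsection{Four small flag varieties}

\begin{lemma}\label{Lem:Small}
We have $\TP^2=0$ for $\Fl(2,4;5)$ and $\Fl(2,4;6)$. We have $\TP^3=0$ for $\mathtt B_4/P_{\{1,4\}}$ and $\mathtt C_4/P_{\{1,4\}}$.
\end{lemma}

\begin{proof}
The variety $\Fl(2,4;5)$ is a $\PP^2$-bundle over $\Gr(2,5)$. By Lemma \ref{Lem:Restrict}, a class in $\TP^2$ is the pull-back of a primitive class $a\sigma_2+b\sigma_{11}$, and its restriction to $\Gr(2,4)$ is primitive too. The two Schubert classes have degrees $3,2$ on $\Gr(2,5)$, and $1,1$ on $\Gr(2,4)$. So $3a+2b=a+b=0$, and the class is zero.

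The variety $\mathtt B_4/P_{\{1,4\}}$ is a $\PP^3$-bundle over $\OG(4,9)$, and it fibres over a quadric with fibre $\OG(3,7)$. The Schubert classes $\tau_3,\tau_{21}$ have degrees $7,5$ on $\OG(4,9)$, and $1,1$ on $\OG(3,7)$. We conclude in the same way. Type $\mathtt C_4$ has the same rational cohomology ring.

Finally, $\Fl(2,4;6)$ is the zero locus of a section of $S^*\otimes Q$ on $\Gr(2,6)\times\Gr(4,6)$, where $S$ and $Q$ are the tautological bundles of rank two. Its class is
$$s_{22}\otimes1+s_{21}\otimes s_1+s_2\otimes s_{11}+s_{11}\otimes s_2+s_1\otimes s_{21}+1\otimes s_{22}.$$
On $\Gr(2,6)$, the classes $1,s_1,s_2,s_{11},s_{21},s_{22},s_{31},s_{32},s_{33}$ have degrees
$$14,\ 14,\ 9,\ 5,\ 5,\ 2,\ 3,\ 2,\ 1 .$$
Put $x=c_1(S^*)$ and $y=c_1(Q)$. The group $H^4$ is spanned by the five classes heading the columns below. Their integrals against $x^by^{10-b}$ are as follows.
$$\begin{array}{c|ccccc}
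b&x^2&xy&y^2&c_2(S^*)&c_2(Q)\\\hline
2&28&0&0&14&0\\
3&70&28&0&28&0\\
4&90&70&28&33&10\\
7&0&28&70&0&28\\
8&0&0&28&0&14
\end{array}$$
A totally primitive class gives a vector in the kernel of this matrix. By the rows $b=2,3,7,8$, that vector is $a\,(1,-\frac12,1,-2,-2)$ for some $a$. The row $b=4$ then reads $-3a=0$.
\end{proof}

From now on $G$ and $X_I$ are as in Theorem \ref{Thm:Main}. If $G$ is not simply laced, it has type $\mathtt B_n$ or $\mathtt C_n$ with $n\geq5$, and $N\subseteq[n-2]$. We suppose that $\pi_i$ jumps, and put $J=I\setminus\{i\}$ and $Y=X_J$.

\subsection{The case of a $\PP^2$-node}

Let $j$ be the unmarked neighbour of $i$. Proposition \ref{Prop:Jump} and Lemma \ref{Lem:Restrict} give a class $\gamma\in\TP^3(Y)$ and a node $k\in J$ such that $\gamma|_{\Phi_k}$ is a non-zero primitive class.

The node $k$ has at most one neighbour in $N$, and it may also be adjacent to $i$. Hence $\Phi_k$ is a projective space or $\Gr(2,5)$, unless $G$ has type $\mathtt B_n$ or $\mathtt C_n$ and $(j,i,k)=(n-2,n-1,n)$. Projective spaces and $\Gr(2,5)$ have no primitive classes in $H^6$, so we are in the last case.

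The node $l=n-3$ is marked, and $j$ is its only unmarked neighbour. Thus $\Phi_{\{k,l\}}$ is $\mathtt B_4/P_{\{1,4\}}$ or $\mathtt C_4/P_{\{1,4\}}$. The restriction of $\gamma$ to it is non-zero and totally primitive, contrary to Lemma \ref{Lem:Small}. So no $\PP^2$-node jumps.

\subsection{The case of a $\PP^1$-node}

Let $d\geq2$ and $\phi:\PP^{d+1}\to X_0$ be as in Proposition \ref{Prop:Jump}. We first show that $d=2$.

The roots $\alpha_j$ with $j\in N\cup\{i\}$ are mutually orthogonal, and the weights $\varpi_k$ with $k\in J$ span their orthogonal complement. We have $\phi^*\varpi_k=0$ for $k\in J$, and $\phi^*\alpha_i=2h$. Pulling back the invariant quadratic form, which vanishes in cohomology, gives
$$\frac{4h^2}{(\alpha_i,\alpha_i)}+\sum_{j\in N}\frac{\phi^*(\alpha_j^2)}{(\alpha_j,\alpha_j)}=0 .$$
So $\phi^*(\alpha_j^2)$ is a negative multiple of $h^2$ for some $j\in N$.

Let $k$ be any neighbour of $j$. It is a $\PP^2$-node, so $\pi_k$ does not jump. By \eqref{Eq:Chern} and \eqref{Eq:Nef}, the bundle $\phi^*\Omega_k$ is nef, and its Chern numbers satisfy
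$$c_1=-2\langle\alpha_k,\alpha_i^\vee\rangle,\qquad 4c_2>c_1^2 .$$
The Segre classes of a nef bundle are non-negative. In degrees $2$, $3$ and $4$ they are
$$c_1^2-c_2,\qquad c_1^3-2c_1c_2,\qquad c_1^4-3c_1^2c_2+c_2^2 .$$
The first one shows that $c_1\neq0$, that is, $k\sim i$. This holds for every neighbour $k$ of $j$, and the diagram is a tree, so $j$ is a leaf.

In types $\mathtt B_n$ and $\mathtt C_n$ this means $(j,k,i)=(1,2,3)$. Since $n\geq5$, the node $i$ does not lie on the double edge. In all cases we get $c_1=2$, and hence $c_2\geq2$. As $d+1\geq3$, the Segre class of degree three gives $c_2=2$. The Segre class of degree four would then equal $-4$. So $d+1=3$.

We now have a non-zero class $\gamma\in\TP^2(Y)$. Each $\Phi_k$ with $k\in J$ is $\PP^1$, $\PP^2$ or $\Gr(2,4)$. By Lemma \ref{Lem:Restrict}, the class $\gamma$ has non-zero restriction to some $\Phi_k=\Gr(2,4)$. This node $k$ is adjacent to $i$ and to an unmarked node, which we again call $j$.

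Suppose that $i$ or $j$ has a neighbour $l\neq k$. Then $l\in J$. The fibre $\Phi_{\{k,l\}}$ is $\Fl(2,4;6)$ if $l$ is a $\PP^2$-node adjacent to $i$, and it is $\Fl(2,4;5)$ otherwise. In both cases $\gamma$ restricts to a non-zero totally primitive class on it, contrary to Lemma \ref{Lem:Small}.

Hence $i$ and $j$ are leaves with a common neighbour. So $G$ has type $\mathtt D_n$, and $i$ and $j$ are its spin nodes, with $j$ unmarked. This proves Proposition \ref{Prop:NoJump}, and with it Theorem \ref{Thm:Main}. \qed

\end{document}
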